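\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A Short Proof of the Characterization and Recognition of Star-PCGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is a star-PCG if its vertices can be weighted so that the edges are
exactly the pairs whose total weight lies in a fixed interval.
Xiao and Nagamochi proved that a vertex ordering comes from such weights
if and only if it is gap-free, and that the existence of a gap-free ordering
can be decided in polynomial time.
We give short proofs of both statements that rely on no earlier result about
graph classes.
The weights are found by an induction that deletes vertices from the ends of
the ordering.
The ordering is found by dropping the requirement of transitivity, which leaves
a 2-coloring problem, and then showing that transitivity can be recovered.
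Thus a graph with $n$ vertices and $m$ edges is a star-PCG if and only if one
explicit auxiliary graph is bipartite, and this can be tested in $O(n(n+m))$ time.

\vspace*{5mm} \noindent {\bf Key words.} \ \
Pairwise Compatibility Graph; Double-threshold Graph; Vertex Ordering;
Tournament; Recognition Algorithm
\end{abstract}

\section{Introduction}\label{sec:intro}

Pairwise compatibility graphs (PCGs) arose in the work of Kearney, Munro and
Phillips~\cite{KMP} on sampling from phylogenetic trees.
An edge-weighted tree and an interval $[d_{\min},d_{\max}]$ define a graph on the
leaves of the tree, in which two leaves are adjacent when their distance falls in
the interval. The graphs obtained in this way are the PCGs; see~\cite{survey} for
a survey. The basic algorithmic task is to recover a tree and its weights from
the graph. When the tree is required to be a star, the graph is called a
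\emph{star-PCG}, or a \emph{double-threshold graph}.

Xiao and Nagamochi~\cite{XN} solved this task for stars, in two steps.
First, they proved that a vertex ordering sorts the weights of some star
representation if and only if it avoids three patterns, called gaps.
Their proof colors the non-edges, locates a central clique, and assigns weights
outward from it while keeping track of vertices with the same neighbors.
Second, they decided in $O(n^6)$ time whether a gap-free ordering exists
($O(n^3m)$ in the journal version).
For this they guess the clique and use uniqueness theorems for consecutive and
contiguous orderings of set families.

Other approaches have appeared since.
Jamison and Sprague~\cite{JS} showed that the bipartite star-PCGs are the
bipartite permutation graphs.
Kobayashi, Okamoto, Otachi and Uno~\cite{KOOU} reduced the general case to
bipartite permutation graphs by means of a maximum clique of least degree sum, and
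obtained a linear-time algorithm.
Besides an analysis of that clique, their proof uses known theorems on bipartite
permutation graphs: that they are the unit interval bigraphs, that their orderings
are essentially unique in the connected case, and that they can be recognized
efficiently.
Recently Zhu and Tian~\cite{ZT} characterized the connected non-bipartite
star-PCGs through a decomposition of the levels of a breadth-first search, from
which they construct the weights.

In this paper we reprove both results of Xiao and Nagamochi in full
(Theorems~\ref{thm:order} and~\ref{thm:test}; these are Theorems~3 and~4 in the
arXiv version of~\cite{XN}).
We need no distinguished clique or root, no uniqueness theorem, and no recognition
algorithm other than a test for bipartiteness.
Our running time, $O(n(n+m))$, improves on~\cite{XN} but does not match the linear
bound of~\cite{KOOU}. The gain over the latter is in the proof.

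The argument rests on two observations.
Given a gap-free ordering $v_1,\ldots,v_n$, we may assume, up to reversal and
apart from trivial cases, that $v_2$ is adjacent to both the first and the last
neighbor of $v_1$. These two edges guarantee that any strictly increasing weights
that strictly represent $G-v_1$ leave room for $v_1$.
To find the ordering, we note that the absence of gaps makes sense for a
tournament, and that finding a gap-free tournament is a 2-coloring problem.
After a simple tie-breaking, such a tournament is transitive on every component.
The reason is that one vertex of a cyclic triple could otherwise be moved, two
steps at a time, until it shared a neighbor with another, and this is impossible.

Several ingredients are borrowed.
Gaps, mirror pairs, the division of non-edges into two types, and the criterion
for disconnected graphs come from~\cite{XN}.
Placing one vertex at a time is familiar from proofs that proper interval graphs
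are unit interval graphs~\cite{Roberts,BW}, and Lemma~\ref{le:between}(i) is a form
of the umbrella property of their orderings~\cite{LO}.
Finding an ordering from an auxiliary graph on vertex pairs is also an established
method. It has been applied to comparability graphs and proper interval
graphs~\cite{HH}, to min-max orderings~\cite{HR}, to bipartite permutation
graphs~\cite{HMR}, and to adjusted interval digraphs~\cite{Takaoka}, where a
tournament likewise serves as an intermediate object.
To our knowledge, the induction of Lemma~\ref{le:weight}, the transitivity theorem
(Theorem~\ref{thm:trans}) and the resulting bipartiteness criterion for star-PCGs
are new.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:tour} defines gap-free tournaments and proves the transitivity
theorem. Section~\ref{sec:weight} proves the characterization by orderings, and
Section~\ref{sec:recognize} gives the recognition algorithm.
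Section~\ref{sec:conclude} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\textbf{Graphs}.}
Throughout, $G=(V,E)$ is a simple undirected graph with $n$ vertices and $m$
edges, and $N(v)$ is the set of neighbors of $v$.
A \emph{non-edge} is an unordered pair of distinct non-adjacent vertices.
Distinct vertices $x,y$ form a \emph{mirror pair} if
$N(x)\setminus\{y\}=N(y)\setminus\{x\}$.
We write $x\sim y$ if $x$ and $y$ are distinct and have a common neighbor.

\paragraph{\textbf{Tournaments}.}
A \emph{tournament} on $V$ is an irreflexive relation $\prec$ such that exactly one
of $x\prec y$ and $y\prec x$ holds for any distinct $x,y\in V$.
A \emph{cyclic triple} is a set of three vertices that can be named so that
$x\prec y\prec z\prec x$.
A tournament is transitive if and only if it has no cyclic triple.
We identify an ordering $v_1,\ldots,v_n$ of $V$ with the transitive tournament in
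which $v_i\prec v_j$ for $i<j$.

\paragraph{\textbf{Star-PCGs}.}
Let $T_V$ be the star with leaf set $V$, and write $w(v)$ for the weight of its
edge at $v$. For an ordering $v_1,\ldots,v_n$ we abbreviate $w(v_i)$ to $w_i$.
A tuple $(T_V,w,d_{\min},d_{\max})$ with $w\geq 0$ and
$0\leq d_{\min}\leq d_{\max}$ is a \emph{pairwise compatibility representation}
(PCR) of $G$ if, for all distinct $u,v\in V$,
\[ uv\in E \iff d_{\min}\leq w(u)+w(v)\leq d_{\max}. \]
The graph $G$ is a \emph{star-PCG} if it has such a PCR.

It is convenient to allow negative weights. We call $w:V\to\mathbb{R}$ a
\emph{normal weighting} of $G$ if
\[ |w(u)+w(v)|<1 \mbox{ for every edge } uv, \qquad
   |w(u)+w(v)|>1 \mbox{ for every non-edge } \{u,v\}. \]
If $w$ is normal, then so is $-w$. Also, with $C=1+\max_v|w(v)|$, the tuple
$(T_V,w+C,2C-1,2C+1)$ is a PCR of $G$ whose weights are in the same order as those
of $w$.
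In running times, arithmetic operations have unit cost. All numbers that we
construct are rationals with $O(n)$ bits.

\section{Gap-Free Orderings and Tournaments}\label{sec:tour}

Following~\cite{XN}, a non-edge $\{v_i,v_j\}$ with $i<j$ is a \emph{gap} of the
ordering $v_1,\ldots,v_n$ if one of the following holds:
\begin{enumerate}
\item[(g1)] one of $v_i,v_j$ has neighbors on both sides of the other;
\item[(g2)] $v_i$ has a neighbor after $v_j$, and $v_j$ has a neighbor before $v_i$;
\item[(g3)] $v_i$ has a neighbor before $v_j$, and $v_j$ has a neighbor after $v_i$.
\end{enumerate}
These conditions can be merged into one that applies to any tournament $\prec$ on
$V$. Call a non-edge $\{u,v\}$
\begin{itemize}
\item[--] \emph{low} if $v\prec u'$ for all $u'\in N(u)$ and
  $u\prec v'$ for all $v'\in N(v)$;
\item[--] \emph{high} if $u'\prec v$ for all $u'\in N(u)$ and
  $v'\prec u$ for all $v'\in N(v)$.
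\end{itemize}
A \emph{gap} of $\prec$ is a non-edge that is neither low nor high.
For orderings the two definitions agree: each of ``low'' and ``high'' can fail at
a neighbor of $u$ or at a neighbor of $v$, and the four combinations are (g2), (g3)
and the two cases of (g1).
A tournament or ordering with no gap is \emph{gap-free}.
This property is preserved by reversal and by restriction to an induced subgraph.

\begin{theorem}\label{thm:trans}
Let $\prec$ be a gap-free tournament that agrees on all mirror pairs with some
ordering of $V$. Then $\prec$ is transitive on each component of $G$.
\end{theorem}

We need two lemmas. In both, $\prec$ is an arbitrary gap-free tournament.

\begin{lemma}\label{le:between}
Let $x\sim y$ and $t\in V\setminus\{x,y\}$.
\begin{enumerate}
\item[{\rm (i)}] If $x\prec t\prec y$, then $x\sim t$ and $t\sim y$.
\item[{\rm (ii)}] If $x\not\sim t$, then $x\prec t$ if and only if $y\prec t$.
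\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
(i) Let $c$ be a common neighbor of $x$ and $y$.
If $c\neq t$, then $ct\in E$, since otherwise $x\prec t\prec y$ makes $\{c,t\}$ a
gap. So $c$ is adjacent to all of $x,t,y$.
If $c=t$, then $xy\in E$, since otherwise $t\prec y$ and $x\prec t$ make $\{x,y\}$
a gap. So $x,t,y$ are pairwise adjacent.
In either case $x\sim t$ and $t\sim y$.

(ii) Otherwise $x\prec t\prec y$ or $y\prec t\prec x$, and (i) gives $x\sim t$.
\qed

\begin{lemma}\label{le:potential}
There is a function $f:V\to\mathbb{Z}$ such that $f(x)\leq f(y)$ whenever $x\sim y$
and $x\prec y$, with equality only if $\{x,y\}$ is a mirror pair.
\end{lemma}
\noindent{\bf Proof.}
Put $s(u,v)=0$ for each edge, $s(u,v)=-1$ for each low non-edge, and $s(u,v)=1$ for
the remaining non-edges, which are high. Let $f(u)=\sum_{t\neq u}s(u,t)$.
Suppose that $x\prec y$ and that $c$ is a common neighbor of $x$ and $y$.
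For $t\notin\{x,y\}$ we have $s(x,t)\leq s(y,t)$, because each of the three other
values of $(s(x,t),s(y,t))$ is contradictory:
\begin{itemize}
\item[--] for $(1,0)$, the pair $\{x,t\}$ is high and $y\in N(t)$, so $y\prec x$;
\item[--] for $(0,-1)$, the pair $\{y,t\}$ is low and $x\in N(t)$, so $y\prec x$;
\item[--] for $(1,-1)$, we get $c\prec t$ from $\{x,t\}$ and $t\prec c$ from
  $\{y,t\}$.
\end{itemize}
Since $s(x,y)=s(y,x)$, summing over $t$ gives $f(x)\leq f(y)$.
Equality forces $s(x,t)=s(y,t)$ for all $t\notin\{x,y\}$, and then $\{x,y\}$ is a
mirror pair.
\qed\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:trans}.}
We first show that
\begin{equation}\label{eq:far}
\mbox{no two vertices of a cyclic triple have a common neighbor.}
\end{equation}
If two of them did, then all three pairs would, by Lemma~\ref{le:between}(i).
Applying Lemma~\ref{le:potential} around the triple, we would find that $f$ is
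constant on it and that all three pairs are mirror pairs.
Then $\prec$ would agree with an ordering on the triple, which is absurd.

Now suppose that some component contains a cyclic triple.
Two of its three vertices have distances of the same parity from a fixed vertex of
the component, so they are joined by a walk of even length.
Choose a cyclic triple $\{x,y,z\}$ and an even walk between two of its vertices,
say from $x$ to $y$, so that the walk is as short as possible.
Let $x'$ be the vertex two steps after $x$ on the walk.
By minimality $x'\neq x$, so $x\sim x'$.
By (\ref{eq:far}) we have $x\not\sim y$ and $x\not\sim z$.
Hence $x'\notin\{y,z\}$, and by Lemma~\ref{le:between}(ii) the vertex $x'$ compares
with $y$ and $z$ exactly as $x$ does.
Thus $\{x',y,z\}$ is a cyclic triple with a shorter even walk from $x'$ to $y$, a
contradiction.
\qed

\section{Star-PCGs}\label{sec:weight}

The following theorem shows in particular that the star-PCGs are the graphs with a
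gap-free ordering.

\begin{theorem}[Xiao and Nagamochi~\cite{XN}]\label{thm:order}
Let $\sigma=v_1,\ldots,v_n$ be an ordering of $V$. The graph $G$ has a PCR
$(T_V,w,d_{\min},d_{\max})$ with $w_1\leq\cdots\leq w_n$ if and only if $\sigma$ is
gap-free.
\end{theorem}

For the necessity, take such a PCR and a non-edge $\{u,v\}$.
If $w(u)+w(v)<d_{\min}$, then every neighbor of $u$ is heavier than $v$ and every
neighbor of $v$ is heavier than $u$, so $\{u,v\}$ is low.
Otherwise $w(u)+w(v)>d_{\max}$, and $\{u,v\}$ is high by the symmetric argument.
The sufficiency follows from the next lemma, since a normal weighting can be
shifted to a PCR.

\begin{lemma}\label{le:weight}
If $\sigma=v_1,\ldots,v_n$ is gap-free, then $G$ has a normal weighting with
$w_1<\cdots<w_n$. It can be computed in $O(n^2)$ time.
\end{lemma}
\noindent{\bf Proof.}
We use induction on $n$. We are free to reverse $\sigma$, because this can be
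undone by negating the weights.

\smallskip\noindent
\emph{Case 1: $G$ is complete, or $n=0$.} Take $w_i=i/(2n)$.

\smallskip\noindent
\emph{Case 2: one of $\{v_1\}$, $\{v_n\}$, $\{v_1,v_n\}$ is the vertex set of a
component.}
Delete this component and weight the rest by induction. Let $W$ be the largest
absolute value of these weights ($W=0$ if there are none).
Put $w_1=-(W+2)$ if $v_1$ was deleted, and $w_n=W+2$ if $v_n$ was deleted.

\smallskip\noindent
\emph{Case 3: neither of the above holds.}
Then $n\geq 3$, and both $v_1$ and $v_n$ have neighbors. Hence $v_1v_n\in E$ by
(g3), and (g1) shows that
\[ N(v_1)=\{v_a,\ldots,v_n\},\qquad N(v_n)=\{v_1,\ldots,v_b\} \]
for some $a\geq 2$ and $b\leq n-1$.
We have $(a,b)\neq(n,1)$, as Case~2 does not apply.
We also have $(a,b)\neq(2,n-1)$, as otherwise every other vertex is adjacent to
both $v_1$ and $v_n$, and $G$ is complete by (g1).
So if $a=2$ or $b=1$, then $a\leq n-1$ and $b\leq n-2$.
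Reversal replaces $(a,b)$ by $(n+1-b,\,n+1-a)$, so we may assume that
\[ a\geq 3 \quad\mbox{and}\quad b\geq 2. \]
Thus $v_2v_n\in E$. Also $v_2v_a\in E$: this is the same edge if $a=n$, and for
$a<n$ it follows from (g2) and the edges $v_2v_n$ and $v_1v_a$.

By induction, $G-v_1$ has a normal weighting $w_2<\cdots<w_n$.
The two edges at $v_2$ give $w_2+w_a>-1$ and $w_2+w_n<1$, and hence $w_n-w_a<2$.
Together with $w_{a-1}<w_a$, this yields
\[ -1-w_a\;<\;\min\{\,w_2,\ -1-w_{a-1},\ 1-w_n\,\}. \]
Let $w_1$ be the average of the two sides. Then $w_1<w_2$, and
\[ \begin{array}{ll}
w_1+w_j\leq w_1+w_{a-1}<-1 & \quad\mbox{for } 2\leq j<a,\\[1mm]
-1<w_1+w_a\leq w_1+w_j\leq w_1+w_n<1 & \quad\mbox{for } a\leq j\leq n.
\end{array} \]
So $w$ is a normal weighting of $G$.

If we keep the adjacency matrix and the number of remaining edges, each of the
$O(n)$ steps of the induction takes $O(n)$ time.
\qed

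\section{Recognizing Star-PCGs}\label{sec:recognize}

We define an auxiliary graph $H_G$. Its nodes are the ordered pairs $(x,y)$ of
distinct vertices of $G$ and the non-edges $\{u,v\}$ of $G$. Its edges join
\begin{itemize}
\item[--] each ordered pair $(x,y)$ to $(y,x)$; and
\item[--] each non-edge $\{u,v\}$ to $(u',v)$ for all $u'\in N(u)$, and to
  $(v',u)$ for all $v'\in N(v)$.
\end{itemize}
It has $O(n^2)$ nodes and $O(n^2+nm)$ edges, and can be built in $O(n(n+m))$ time.

\begin{theorem}\label{thm:test}
The following are equivalent:
{\rm (a)} $G$ is a star-PCG;
{\rm (b)} $G$ has a gap-free ordering;
{\rm (c)} $H_G$ is bipartite.
These conditions can be tested in $O(n(n+m))$ time. If they hold, a PCR and a
gap-free ordering can be found within the same time.
\end{theorem}

We first relate $H_G$ to tournaments.

\begin{lemma}\label{le:color}
The graph $G$ has a gap-free tournament if and only if $H_G$ is bipartite.
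In that case a gap-free tournament that agrees with a prescribed ordering on all
mirror pairs can be found in $O(n(n+m))$ time.
\end{lemma}
\noindent{\bf Proof.}
Encode a tournament by giving $(x,y)$ color $1$ if $x\prec y$, and color $0$
otherwise. Tournaments are then exactly the 2-colorings of the ordered pairs in
which $(x,y)$ and $(y,x)$ always differ.
A non-edge is low if and only if all its neighbors in $H_G$ have color $0$, and
high if and only if they all have color $1$.
The non-edges are pairwise non-adjacent in $H_G$, so the coloring extends to a
proper 2-coloring of $H_G$ if and only if the tournament is gap-free.

If $(x,y)$ is joined to a non-edge, then that non-edge is $\{u,y\}$ for some
$u\in N(x)$, so $\{x,y\}$ is not a mirror pair.
Hence for every mirror pair the nodes $(x,y)$ and $(y,x)$ form a component of
$H_G$. We color all components of this form according to the prescribed ordering,
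and the other components by graph search.
\qed\bigskip

The next two lemmas deal with disconnected graphs. They correspond to the component
criterion of~\cite{XN}.

\begin{lemma}\label{le:one}
If $G$ has a gap-free tournament, then at most one component of $G$ is
non-bipartite.
\end{lemma}
\noindent{\bf Proof.}
Suppose that $K$ and $K'$ are two non-bipartite components.
Any two vertices of $K$ are joined by an even walk, and hence by a chain of
$\sim$-steps. The same holds in $K'$.
No vertex of $K$ shares a neighbor with a vertex of $K'$, so by
Lemma~\ref{le:between}(ii) all pairs $u\in K$, $v\in K'$ compare in the same way,
say $u\prec v$.
Take edges $uu'$ in $K$ and $vv'$ in $K'$. Then $u'\prec v$ and $u\prec v'$, so
$\{u,v\}$ is a gap, a contradiction.
\qed

\begin{lemma}\label{le:merge}
If every component of $G$ has a normal weighting and at most one component is
non-bipartite, then $G$ has a normal weighting.
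\end{lemma}
\noindent{\bf Proof.}
Let $w$ be the union of the given weightings, and let $M=2+2\max_v|w(v)|$.
Number the bipartite components $1,2,\ldots$, and let $X_k,Y_k$ be the two sides of
the $k$th one. Add $kM$ to the weights in $X_k$, and subtract $kM$ from those in
$Y_k$.
The sum $w(u)+w(v)$ is unchanged if $u$ and $v$ both lie in the non-bipartite
component, or lie on opposite sides of one bipartite component.
Every other pair is a non-edge. Its sum changes by a non-zero multiple of $M$, and
so has absolute value at least $2$ afterwards.
\qed\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:test}.}
Theorem~\ref{thm:order} shows that (a) and (b) are equivalent, and
Lemma~\ref{le:color} shows that (b) implies (c).
Assume (c), and take the tournament given by Lemma~\ref{le:color}.
By Theorem~\ref{thm:trans}, it restricts to a gap-free ordering of each component
of $G$. By Lemma~\ref{le:weight}, each component has a normal weighting.
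By Lemmas~\ref{le:one} and~\ref{le:merge}, so does $G$, and (a) follows.

Condition (c) is tested by one search of $H_G$, which takes $O(n(n+m))$ time.
Given the tournament, we order each component by counting the predecessors of each
vertex within it. We then compute the weights and shift them to a PCR.
Sorting $V$ by weight gives a gap-free ordering of $G$, by Theorem~\ref{thm:order}.
These steps take $O(n^2)$ time in total.
\qed\bigskip

For example, let $G$ be the complete tripartite graph with parts $\{x,x'\}$,
$\{y,y'\}$ and $\{z,z'\}$. Then
\[ \{x,x'\},\ (y,x),\ (x,y),\ \{y,y'\},\ (z,y),\ (y,z),\ \{z,z'\},\ (x,z),\ (z,x) \]
is a cycle of length $9$ in $H_G$, so $G$ is not a star-PCG.

\section{Concluding Remarks}\label{sec:conclude}

We have reduced the recognition of star-PCGs to a single bipartiteness test, and
the construction of their weights to a single induction.
The algorithm certifies both answers, since it returns either a PCR of $G$ or an
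odd cycle of $H_G$.
It would be interesting to know whether the minimal forbidden induced subgraphs of
the class can be read off from these odd cycles, and whether transitivity can be
dropped in a similar way for PCGs on other restricted families of trees.

\begin{thebibliography}{99}

\bibitem{BW}
Bogart, K.P., West, D.B.: A short proof that ``proper $=$ unit''.
Discrete Math. 201, 21--23 (1999)

\bibitem{survey}
Calamoneri, T., Sinaimeri, B.: Pairwise compatibility graphs: a survey.
SIAM Review 58(3), 445--460 (2016)

\bibitem{HH}
Hell, P., Huang, J.: Lexicographic orientation and representation algorithms for
comparability graphs, proper circular arc graphs, and proper interval graphs.
J. Graph Theory 20(3), 361--374 (1995)

\bibitem{HMR}
Hell, P., Mohar, B., Rafiey, A.: Ordering without forbidden patterns.
arXiv:1408.1461 (2014)

\bibitem{HR}
Hell, P., Rafiey, A.: Duality for min-max orderings and dichotomy for min cost
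homomorphisms. arXiv:0907.3016 (2009)

\bibitem{JS}
Jamison, R.E., Sprague, A.P.: Double-threshold permutation graphs.
J. Algebraic Combin. (2021)

\bibitem{KMP}
Kearney, P., Munro, J.I., Phillips, D.: Efficient generation of uniform samples
from phylogenetic trees. In: WABI 2003, LNCS 2812, pp. 177--189 (2003)

\bibitem{KOOU}
Kobayashi, Y., Okamoto, Y., Otachi, Y., Uno, Y.: Linear-time recognition of
double-threshold graphs. Algorithmica 84(4), 1163--1181 (2022)

\bibitem{LO}
Looges, P.J., Olariu, S.: Optimal greedy algorithms for indifference graphs.
Comput. Math. Appl. 25(7), 15--25 (1993)

\bibitem{Roberts}
Roberts, F.S.: Indifference graphs. In: Harary, F. (ed.) Proof Techniques in Graph
Theory, pp. 139--146. Academic Press (1969)

\bibitem{Takaoka}
Takaoka, A.: A recognition algorithm for adjusted interval digraphs.
arXiv:1810.06162 (2018)

\bibitem{XN}
Xiao, M., Nagamochi, H.: Characterizing star-PCGs. arXiv:1804.02895 (2018).
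Journal version: Algorithmica 82(10), 3066--3090 (2020)

\bibitem{ZT}
Zhu, Q., Tian, Y.: A breadth-first search characterization of 2-threshold graphs.
arXiv:2611.36258 (2026)

\end{thebibliography}

\end{document}
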